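\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathrm i}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\KL}{\operatorname{KL}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

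\title{Exact minimax rates for semiparametric McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine minimax rates for the nonparametric part of the interaction function in the McKean--Vlasov model of Belomestny, Pilipauskait\.e and Podolskij, where $N$ particles are observed at one late time. For a polynomial part of degree $2J$ and tails of order $p$, these authors obtained upper and lower bounds of order about $(\log N)^{-p/J}$, on two different classes. We show that the minimax rate is faster on the first class and slower on the second. For band-limited functions it is $(\log\log N/\log N)^{2p}$, whatever the band and the degree. For functions of smoothness $s\ge 2p/(2p+1)$ it is $(\log N)^{-ps/(J(s+\rho p))}$ with $\rho=2J/(2J-1)$, and one estimator attains it for all $p$ and $s$. Nothing is assumed about the zeros of the characteristic function of the invariant law, and the lower bounds hold for the particle system itself.

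\bigskip
{\it Key words}: adaptive estimation, deconvolution, entire functions, McKean--Vlasov SDEs, minimax rates.

\bigskip
{\it AMS subject classifications.} 62G20, 62M05, 60H10, 30D15.
\end{abstract}

\section{Introduction}\label{sec1}

McKean--Vlasov equations describe a typical member of a large population of weakly interacting particles \cite{McK,Szn}. When trajectories are recorded, the drift and the interaction function can be estimated nonparametrically, see \cite{DH,BPZ}. Space-time measurements of the density are treated in \cite{NPR}, and drifts that depend on the pointwise value of the density in \cite{BM}. A single snapshot of a system close to equilibrium carries much less information on the interaction. It gives access to the invariant density $\pi$, which depends on the potential $\vp$ through the convolution $\vp\star\pi$. One thus faces a deconvolution problem whose kernel is generated by the unknown function, and whose data are confined to the slowly growing interval occupied by the particles.

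This problem was posed by Belomestny, Pilipauskait\.e and Podolskij \cite{BPP}. Their potential is the sum of a polynomial of degree $2J$, a trigonometric polynomial and a bounded function $\be$ with $\int_{|y|>t}|\be'|^2\lesssim t^{-2p}$. They estimate $\be'$ with squared $L^2$ risk $(\log N)^{-p/J}$, up to a slowly diverging factor, when $\be'$ is an entire function of small exponential type \cite[Proposition 4.6]{BPP}. They also prove a lower bound of this order for i.i.d.\ observations from $\pi$, over a class of $C^2$ functions \cite[Theorem 5.1]{BPP}. Since the classes differ, these results determine the minimax rate on neither. The closest later work is \cite{ABPPZ}. It obtains polynomial rates in a model with confinement when the interaction function has Gaussian tails, assuming that the quotient of the Fourier transforms of the interaction function and of $\pi$ is square integrable along suitable horizontal lines. For polynomial tails we know of no improvement on \cite{BPP}. The small type in \cite{BPP} and the integrability condition in \cite{ABPPZ} both serve to control division by the Fourier transform $\F\pi$, which may have zeros; see \cite{BG} for this difficulty in ordinary deconvolution.

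We dispense with such conditions and find the exact order of the minimax squared $L^2$ risk under polynomial tails. With $\rho=2J/(2J-1)$, it is
\begin{align}
&\Big(\frac{\log\log N}{\log N}\Big)^{2p} &&\text{if $\be'$ is band-limited, with an arbitrary fixed band},\label{rate1}\\
&(\log N)^{-\frac pJ\cdot\frac{s}{s+\rho p}} &&\text{if $\be'$ has smoothness } s\ge \frac{2p}{2p+1}.\label{rate2}
\end{align}
The smallest value of $s$ corresponds to assuming only that $\be$ is bounded in $C^2$. Thus \eqref{rate1} improves the upper bound of \cite{BPP}, and \eqref{rate2} improves its lower bound, each by a power of $\log N$.

The exponent in \eqref{rate2} comes from the zeros of $\F\pi$. There are $O(\Om^\rho)$ of them up to frequency $\Om$. For the upper bound we show that a perturbation of $\be'$ that the data cannot detect is, at these frequencies, close to an exponential sum with $O(\Om^\rho)$ terms. An inequality of Borwein and Erd\'elyi \cite{BE} then limits how much it can concentrate. For the lower bound we show that the worst configuration of zeros occurs within the model: an exponentially small $\be$ can give $\F\pi$ a single real zero of multiplicity $\asymp\Om^\rho$ at a frequency $\asymp \Om$. The rate \eqref{rate1} uses in addition polynomial extrapolation of entire functions, a known device in deconvolution and approximation theory \cite{Mei,BDM}.

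Section \ref{sec2} sets out the model, and Section \ref{sec3} the function classes and estimators. The upper bounds are stated in Section \ref{sec4} and the lower bounds in Section \ref{sec5}. Section \ref{sec6} lists open questions, and Section \ref{sec7} contains the proofs.

\section{The particle system and its invariant density}\label{sec2}

Consider the system
\begin{equation}\label{sde}
X^{i,N}_t=X^i_0+B^i_t-\frac1{2N}\sum_{j=1}^N\int_0^t\vp'(X^{i,N}_u-X^{j,N}_u)\,du,\qquad 1\le i\le N,
\end{equation}
with independent Brownian motions $B^i$ and i.i.d.\ initial values of law $\mu_0$, independent of the $B^i$. Fix integers $J\ge1$, $J'\ge0$ and constants $\la>0$, $A>\max(1,\la)$. We suppose that $\int x^2\mu_0(dx)\le A$ and that
\begin{equation}\label{model}
\vp(y)=\sum_{j=1}^Ja_jy^{2j}+\sum_{j=1}^{J'}\tilde a_j\cos(\theta_jy)+\be(y).
\end{equation}
Write $\|\cdot\|_2$ for the norm of $L^2(\R)$ and $\|f\|_{C^2}=\max_{0\le j\le2}\|f^{(j)}\|_\infty$. Let $\M$ be the set of potentials \eqref{model} satisfying
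\begin{itemize}
\item[(A)] $\vp''\ge\la$, $a_J\ge1/A$, all $|a_j|,|\tilde a_j|,|\theta_j|$ are at most $A$, and $\be\in C^2(\R)$ is even with $\|\be\|_{C^2}\le A$ and $\|\be'\|_2\le A$.
\end{itemize}
This is the model of \cite{BPP}, with a priori bounds that make uniform statements possible. Our $J$ is called $J_1$ in the upper bounds of that paper. We do not need the frequencies $\theta_j$ to be known, nor $\be'$ to be integrable. Note that $\vp$ determines $\be'$, because a nonzero exponential polynomial is not in $L^2(\R)$.

Throughout, $\rho=2J/(2J-1)$ and $\F f(z)=\int e^{\ii zx}f(x)dx$. The positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $J,J',\la,A$ and on the fixed parameters of the statement at hand.

The equilibrium of the mean field equation is an even density, with finite moments, solving
\begin{equation}\label{pi}
\pi=Z_\pi^{-1}\exp(-\vp\star\pi),
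\end{equation}
where $Z_\pi$ is the normalising constant. It describes the centred particles
\[
Y^{i,N}_t=X^{i,N}_t-\frac1N\sum_{j=1}^NX^{j,N}_t,\qquad \Pi_{N,T}=\frac1N\sum_{i=1}^N\de_{Y^{i,N}_T}.
\]
Let $W_1,W_2$ denote the Wasserstein distances. The following facts come from the coupling method of \cite{Mal,CGM}. We include a proof because we need constants that are uniform over $\M$.

\begin{prop}\label{chaos}
For $\vp\in\M$, equation \eqref{pi} has exactly one even solution $\pi_\vp$ with finite moments. The corresponding laws $\Pi_\vp$ satisfy
\begin{equation}\label{W2}
W_2(\Pi_{\vp_0},\Pi_{\vp_1})\le\la^{-1}\|(\vp_1'-\vp_0')\star\pi_{\vp_0}\|_{L^2(\Pi_{\vp_0})},\qquad\vp_0,\vp_1\in\M,
\end{equation}
and
\begin{equation}\label{W1}
\E_\vp[W_1^2(\Pi_{N,T},\Pi_\vp)]\lesssim N^{-1}+e^{-\la T}=:N_T^{-1}.
\end{equation}
\end{prop}

For indexed potentials $\vp_i$ we abbreviate the associated objects by $\be_i,\pi_i,\Pi_i$.

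\section{Statistical problem and the estimators}\label{sec3}

The data are $Y^{1,N}_T,\dots,Y^{N,N}_T$, with law $\P_\vp$, and the target is $\be'$. All results also hold in the \emph{i.i.d.\ model}, where the data have law $\Pi_\vp^{\otimes N}$, $\Pi_{N,T}$ is their empirical measure and $N_T=N$.

For $p,s,\vt,L>0$ define
\begin{align*}
\mathcal T_{p,L}&=\Big\{\vp\in\M:\ \int_{|y|>t}|\be'(y)|^2dy\le Lt^{-2p}\ \text{ for all }t\ge1\Big\},\\
\mathcal S_{p,s,L}&=\Big\{\vp\in\mathcal T_{p,L}:\ \int_{|z|>t}|\F\be'(z)|^2dz\le Lt^{-2s}\ \text{ for all }t\ge1\Big\},\\
\M_\vt&=\{\vp\in\M:\ \operatorname{supp}\F\be'\subset[-\vt,\vt]\},\qquad \mathcal E_{p,\vt,L}=\mathcal T_{p,L}\cap\M_\vt,
\end{align*}
and put $\mathcal S_{p,0,L}=\mathcal T_{p,L}$. By the Paley--Wiener theorem, each potential covered by \cite[Proposition 4.6]{BPP} belongs to $\M_{\sqrt\la}$ once $A$ is large enough.

We use penalised minimum distance estimators. Let $\tau=\log\log N_T$ and let $\kappa>0$ be a small constant.

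\medskip\noindent
\textbf{The general case.} Call a pair $(R,\Om)$ \emph{admissible} if
\begin{equation}\label{adm}
R\ge\tau^2,\qquad\Om\ge\tau^2,\qquad R\,\Om^\rho\le\kappa(\log N_T)^{1/(2J)}.
\end{equation}
For $f\in L^2(\R)$ set
\[
\pen(f)=\min_{(R,\Om)\text{ admissible}}\big(\|f\|_{L^2(|y|>R)}+\|\F f\|_{L^2(|z|>\Om)}\big).
\]
Choose $\hat\vp\in\M$ at which the contrast
\begin{equation}\label{contrast}
\vp\longmapsto N_T^{1/4}\,W_1(\Pi_\vp,\Pi_{N,T})+\pen(\be')
\end{equation}
is within $N_T^{-1/12}$ of its infimum over $\M$. The estimator $\be'_{N,T}$ is the derivative of the nonparametric part of $\hat\vp$.

\medskip\noindent
\textbf{The band-limited case.} The estimator $\be'_{N,T,\vt}$ is defined in the same way, with $\M_\vt$ in place of $\M$ and with the penalty
\[
\pen_\vt(f)=\|f\|_{L^2(|y|>\kappa\tau^{-1}\log N_T)}.
\]

Both contrasts are continuous functions of the pair $(\Pi_\vp,\be')$, which ranges over a separable metric space. Taking the first suitable member of a fixed dense sequence therefore gives measurable estimators. Neither estimator depends on $p$, $s$ or $L$.

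\section{Rates of convergence}\label{sec4}

The analysis rests on two deterministic estimates. For $\vp_0,\vp_1\in\M$ write
\[
g=\be_1'-\be_0',\qquad G=(\vp_1'-\vp_0')\star\pi_0 .
\]
The first estimate passes from the invariant laws to $G$. As in \cite{BPP}, it uses the logarithmic derivative of \eqref{pi}.

\begin{prop}\label{propG}
For all $x\in\R$ we have $|G(x)|\lesssim\exp(Cx^{2J})\,W_1(\Pi_0,\Pi_1)^{1/8}$.
\end{prop}

The second estimate passes from $G$ to $g$. It replaces division by $\F\pi_0$, and it eliminates the parametric part at the same time.

\begin{prop}\label{local}
There is a constant $C_*\ge1$ with the following property. Let $U\ge2J+1$ be an integer and let $\Om\ge A$ satisfy $\Om^\rho\log U\le U$. Then there is a kernel $k=k_{\Om,U}$ with
\begin{equation}\label{kernel}
0\le\F k\le1,\qquad\F k=1\text{ on }[-\Om,\Om],\qquad|k(x)|\lesssim\Om e^{-\sqrt{\Om|x|}},
\end{equation}
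such that for all $\vp_0,\vp_1\in\M$
\[
\sup_{|x|\le U/2}|(k\star g)(x)|\le C_*\Big(\frac{\Om^\rho}U\Big)^{1/2}\|g\|_2+e^{C_*U}\Big(\sup_{|x|\le2U}|G(x)|+\Om^{-U}\Big).
\]
\end{prop}

After integration over $[-R,R]$, the first term becomes a small multiple of $\|g\|_2$ if $R\Om^\rho/U$ is small. This is the reason for \eqref{adm}, and it leads to an oracle inequality.

\begin{theo}\label{oracle}
If $\kappa$ is small enough, depending only on $J,J',\la,A$, then for large $N_T$ and all $\vp\in\M$
\[
\E_\vp\big[\|\be'_{N,T}-\be'\|_2^2\big]\lesssim\pen(\be')^2+e^{-\tau^2}.
\]
\end{theo}

The remainder $e^{-\tau^2}$ decays faster than any power of $\log N_T$. In particular, $\be'_{N,T}$ is consistent at every $\vp\in\M$. To state the rates, let
\[
r(p,s)=\frac pJ\cdot\frac{\bar s}{\bar s+\rho p},\qquad\bar s=\max\Big(s,\frac{2p}{2p+1}\Big).
\]

\begin{cor}\label{cor}
In the setting of Theorem \ref{oracle}, for all $p,L>0$ and $s\ge0$,
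\[
\sup_{\vp\in\mathcal S_{p,s,L}}\E_\vp\big[\|\be'_{N,T}-\be'\|_2^2\big]\lesssim(\log N_T)^{-r(p,s)}.
\]
\end{cor}

A band-limited function can be recovered far beyond the range of the particles, and the degree $2J$ then disappears from the rate.

\begin{theo}\label{band}
Let $\vt>0$. If $\kappa$ is small enough, depending only on $J,J',\la,A,\vt$, then for large $N_T$ and all $\vp\in\M_\vt$
\[
\E_\vp\big[\|\be'_{N,T,\vt}-\be'\|_2^2\big]\lesssim\pen_\vt(\be')^2+e^{-\tau^2}.
\]
Consequently, for all $p,L>0$,
\[
\sup_{\vp\in\mathcal E_{p,\vt,L}}\E_\vp\big[\|\be'_{N,T,\vt}-\be'\|_2^2\big]\lesssim\Big(\frac{\log\log N_T}{\log N_T}\Big)^{2p}.
\]
\end{theo}

\begin{ex}
The function $\be(y)=(1-\cos\vt y)/y^2$ from \cite[Example 4.7]{BPP} has $p=3/2$. The bound given there is slightly larger than $(\log N_T)^{-3/(2J)}$ and requires $\vt\le\sqrt\la$. Theorem \ref{band} gives $(\log\log N_T/\log N_T)^3$ for every $\vt$.
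\end{ex}

\section{Matching lower bounds}\label{sec5}

We first bound the Kullback--Leibler divergence between two models by a quantity that involves only one invariant density.

\begin{prop}\label{kl}
Let $\vp_0$ and $\vp_1=\vp_0+b$ belong to $\M$, with $\|b\|_{C^2}\le1$. Put $\gamma=\|b'\star\pi_0\|_{L^2(\Pi_0)}$. If $T\ge\max(1,2\la^{-1}\log N)$, then
\[
\KL(\P_{\vp_0},\P_{\vp_1})\lesssim1+N\gamma^2 .
\]
The same bound holds in the i.i.d.\ model.
\end{prop}

Fix a polynomial $\vp_\circ\in\M$ with $\inf\vp_\circ''>\la$. Examples are $Ay^2$ for $J=1$ and $Ay^2+y^{2J}$ for $J>1$. Let
\[
\|f\|_{(k)}=\max_{0\le j\le k}\ \sup_{x\in\R}\,(1+|x|)^k|f^{(j)}(x)|.
\]
The next result shows that zeros of the highest possible order occur arbitrarily close to $\vp_\circ$. This is so even for $J=1$, where $\pi_\circ$ is Gaussian and $\F\pi_\circ$ has no zeros at all.

\begin{prop}\label{zeros}
Let $k\ge2$ be an integer. For every large $n$ there are $\om\asymp n^{1/\rho}$ and a smooth even function $\be$ with $\|\be\|_{(k)}\le e^{-n}$ such that $\vp_\circ+\be\in\M$ and $\F\pi_{\vp_\circ+\be}$ has zeros of multiplicity at least $n$ at $\pm\om$.
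\end{prop}

The lower bounds hold already when the parametric part is known and $\be$ is small. For $\ep_0>0$ let $\mathcal V=\{\vp_\circ+\be\in\M:\|\be\|_{C^2}\le\ep_0\}$.

\begin{theo}\label{lower}
Let $p,\vt,L,\ep_0>0$ and $s\ge0$. Let $(\mathcal C,\psi_N)$ be one of the pairs
\[
\big(\mathcal S_{p,s,L},\ (\log N)^{-r(p,s)}\big),\qquad\big(\mathcal E_{p,\vt,L},\ (\log\log N/\log N)^{2p}\big).
\]
There is $c>0$ such that for all large $N$ and all $T\ge2\la^{-1}\log N$,
\[
\inf_{\hat f}\sup_{\vp\in\mathcal C\cap\mathcal V}\P_\vp\big(\|\hat f-\be'\|_2^2\ge c\,\psi_N\big)\ge c,
\]
the infimum being over all estimators. Together with Corollary \ref{cor} and Theorem \ref{band}, this gives
\[
\inf_{\hat f}\sup_{\vp\in\mathcal C}\E_\vp\big[\|\hat f-\be'\|_2^2\big]\asymp\psi_N .
\]
Both statements also hold in the i.i.d.\ model.
\end{theo}

\begin{rem}
For small $\ep_0$ and $L$, the nonparametric parts of the potentials in $\mathcal T_{p,L}\cap\mathcal V$ belong to the class used in \cite[Theorem 5.1]{BPP}. Hence the exponent $p/J$ in that theorem can be replaced by the smaller number
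\[
r(p,0)=\frac{2p}{J(2+\rho(2p+1))}.
\]
For $J=1$ this equals $p/(2p+2)$, which stays below $1/2$ however large $p$ is. Theorem \ref{lower} also needs neither $p>1/2$ nor the smallness condition on $a_2,\dots,a_J$ imposed in \cite{BPP}. The exponent $p/J$ reappears as the limit of $r(p,s)$ for $s\to\infty$.
\end{rem}

\section{Conclusions and open questions}\label{sec6}

Under polynomial tails, the minimax risk is now known up to constants for band-limited interaction functions and for every finite smoothness. Adaptation to $p$ and $s$ costs nothing in the rate. Our estimators require the a priori bounds in (A) and are defined by a minimisation over $\M$; we have not addressed their efficient computation. We have also not treated the exact rates for the light tails studied in \cite{ABPPZ}, lower bounds for $T=o(\log N)$, or higher dimensions, where the zeros of $\F\pi$ are no longer isolated.

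\section{Proofs}\label{sec7}

\subsection{Preliminary results}

We use four known results.
\begin{itemize}
\item[(F1)] (Bernstein's growth lemma.) A polynomial of degree at most $n$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+2|z|)^n$ at every $z\in\CC$.
\item[(F2)] (\cite{BE}.) If $f$ belongs to an $n$-dimensional translation invariant space of continuous complex functions on $\R$, then $\sup_{|x|\le U/2}|f(x)|^2\le(4n/U)\int_{-U}^U|f|^2$.
\item[(F3)] (Cartan's estimate, \cite[Lecture 11]{Lev}.) For $\eta\in(0,1)$ there is $C_\eta$ such that every entire $f$ with $|f(0)|=1$ satisfies $\log|f(z)|\ge-C_\eta\log\max_{|\zeta|\le2eR}|f(\zeta)|$ for $|z|\le R$, outside discs whose radii sum to at most $\eta R$.
\item[(F4)] (\cite[Proposition 1]{Leh}.) If $B$ is a Brownian motion and $\eta$ is adapted, the divergence of the law of $B+\int_0^\cdot\eta_tdt$ from Wiener measure is at most $\frac12\E\int|\eta_t|^2dt$.
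\end{itemize}

\begin{lem}\label{dens}
For $\vp\in\M$, equation \eqref{pi} has an even solution with finite moments. Every such solution satisfies
\[
e^{-Cx^{2J}}\lesssim\pi(x)\lesssim e^{-cx^{2J}},\qquad\|\pi'\|_\infty+\|\pi''\|_\infty\lesssim1,\qquad|\F\pi(z)|\lesssim e^{C|z|^\rho}\quad(z\in\CC).
\]
\end{lem}

\begin{proof}
If $\nu$ is an even law with finite moments, then $(\vp\star\nu)(x)-\la x^2/2$ is even and convex, hence nondecreasing in $|x|$. By comparison with the normal law of variance $1/\la$, the law with density proportional to $e^{-\vp\star\nu}$ lies in the set $\mathcal K$ of even laws with $\int e^{\la x^2/4}d\nu\le\sqrt2$. This set is convex and weakly compact, and polynomials are uniformly integrable over it. The resulting map $\mathcal K\to\mathcal K$ is therefore continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

Every solution lies in $\mathcal K$, so its moments are bounded uniformly. Thus $V=\vp\star\pi$ satisfies $V'(x)=2Ja_Jx^{2J-1}+O(1+x^{2J-2})$ and $|V''(x)|\lesssim1+x^{2J-2}$. This gives the first two claims. The third follows from
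\begin{equation}\label{laplace}
\int e^{t|x|-cx^{2J}}dx\lesssim e^{Ct^\rho},\qquad t\ge0,
\end{equation}
which is a consequence of Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{chaos}}

Let $\pi_0,\pi_1$ be even solutions for $\vp_0,\vp_1$. Let $Z^0,Z^1$ be stationary solutions of $dZ^i_t=dB_t-\frac12(\vp_i'\star\pi_i)(Z^i_t)dt$ with the same Brownian motion. Then $Z^i_t$ has density $\pi_i$, and $D=Z^1-Z^0$ is centred. Mark an independent copy by a tilde, and let $\gamma$ be the norm on the right of \eqref{W2}. Since $\vp_1'$ is odd,
\begin{align*}
\frac d{dt}\E D_t^2&\le-\frac12\E\big[(D_t-\tilde D_t)\big(\vp_1'(Z^1_t-\tilde Z^1_t)-\vp_1'(Z^0_t-\tilde Z^0_t)\big)\big]+\gamma(\E D_t^2)^{1/2}\\
&\le-\la\E D_t^2+\gamma(\E D_t^2)^{1/2}.
\end{align*}
Letting $t\to\infty$ proves \eqref{W2}, and with it uniqueness.

Let $\mathsf P$ be the orthogonal projection of $\R^N$ onto $\{x:\sum x_i=0\}$. For odd $f$ put $\D[f](x)_i=-\frac1{2N}\sum_jf(x_i-x_j)$. Then $\D[f](x)=\D[f](\mathsf Px)=\mathsf P\D[f](x)$, and the vector of centred particles solves $dY_t=\D[\vp'](Y_t)dt+\mathsf PdB_t$. Symmetrising in $i,j$ gives
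\begin{equation}\label{mono}
\langle\D[\vp'](x)-\D[\vp'](y),x-y\rangle\le-\tfrac\la2|x-y|^2\qquad\text{if }x=\mathsf Px,\ y=\mathsf Py.
\end{equation}
Now let $Z=(Z^1,\dots,Z^N)$ consist of independent stationary solutions of $dZ^i_t=dB^i_t-\frac12(\vp'\star\pi_\vp)(Z^i_t)dt$. Given $Z^i_t$, the variables $f(Z^i_t-Z^j_t)$, $j\ne i$, are i.i.d.\ with mean $(f\star\pi_\vp)(Z^i_t)$. Hence, if $|f(x)|\lesssim1+|x|^{2J-1}$,
\begin{equation}\label{fluct}
\E\sum_{i=1}^N\big|\D[f](Z_t)_i+\tfrac12(f\star\pi_\vp)(Z^i_t)\big|^2\lesssim1 .
\end{equation}
Let $\xi_t$ be the vector whose coordinates appear in \eqref{fluct} for $f=\vp'$. The derivative of $Y_t-\mathsf PZ_t$ is $\D[\vp'](Y_t)-\D[\vp'](\mathsf PZ_t)+\mathsf P\xi_t$. By \eqref{mono},
\[
|Y_t-\mathsf PZ_t|\le e^{-\la t/2}|Y_0-\mathsf PZ_0|+\int_0^te^{-\la(t-u)/2}|\xi_u|du .
\]
As $\E|Z_t-\mathsf PZ_t|^2\lesssim1$, we obtain
\begin{equation}\label{YZ}
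\E|Y_t-Z_t|^2\lesssim1+Ne^{-\la t}.
\end{equation}
Finally, let $F$ be the distribution function of $\Pi_\vp$ and $F_N$ the empirical distribution function of $Z_T$. Their $W_1$ distance is $\int|F_N-F|$. By Minkowski's inequality its second moment is at most $N^{-1}(\int\sqrt{F(1-F)})^2\lesssim N^{-1}$. With \eqref{YZ} this proves \eqref{W1}, in the i.i.d.\ model as well. \qed

\subsection{Proof of Proposition \ref{propG}}

Put $f=\pi_1-\pi_0$ and $\ep=W_1(\Pi_0,\Pi_1)\lesssim1$. Mollify $f$ at scale $h$. Lemma \ref{dens} and Kantorovich duality give $\|f\|_\infty\lesssim h+\ep h^{-2}$ and $\|f'\|_\infty\lesssim h+\ep h^{-3}$. Hence $\|f\|_\infty+\|f'\|_\infty\lesssim\ep^{1/4}$ and
\[
|f(x)|\le\|f\|_\infty^{1/2}(\pi_0(x)+\pi_1(x))^{1/2}\lesssim\ep^{1/8}e^{-cx^{2J}}.
\]
With $V_i=\vp_i\star\pi_i$ we have $\pi_i'=-V_i'\pi_i$, and therefore
\[
G=V_1'-V_0'-\vp_1'\star f=-\frac{f'+V_1'f}{\pi_0}-\vp_1'\star f .
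\]
The lower bound on $\pi_0$ in Lemma \ref{dens} finishes the proof. \qed

\subsection{Proof of Proposition \ref{local}}

\emph{The kernel.} We use the standard cutoffs built by repeated convolution, see \cite[Sections 1.3 and 1.4]{Hor}. Fix an even smooth probability density $\psi$, supported in $[-\frac12,\frac12]$, with $|\F\psi(x)|\lesssim e^{-\sqrt{|x|}}$. Any such density of Gevrey order $3/2$ has this decay. Let $\chi$ be the convolution of $\mathbf 1_{[-2,2]}$, of $\psi$, and of $U$ copies of the uniform density on $[-\frac1{2U},\frac1{2U}]$. Then $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and $\chi=0$ off $[-3,3]$. Placing one derivative on each of $j$ uniform factors gives $|\chi^{(j)}|\le(2U)^j$ for $j\le U$. Also $|\F\chi|\le4|\F\psi|$. So the kernel defined by $\F k(z)=\chi(z/\Om)$ satisfies \eqref{kernel}.

\emph{Removing the zeros.} Let $z_1,\dots,z_m$ be the zeros of $\F\pi_0$ in $|z|\le6\Om$, with multiplicity. As $\F\pi_0(0)=1$, Jensen's formula and Lemma \ref{dens} give $m\lesssim\Om^\rho$. Put
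\[
H(z)=\F\pi_0(z)\prod_{j=1}^m\frac\Om{z-z_j}.
\]
We have $|H|\le e^{C\Om^\rho}$ on the circle $|z|=7\Om$, hence inside it, and $|H(0)|\ge6^{-m}$. Harnack's inequality for the nonnegative harmonic function $C\Om^\rho-\log|H|$ in $|z|<6\Om$ yields
\begin{equation}\label{H}
|1/H(z)|\le e^{C\Om^\rho},\qquad|z|\le4\Om .
\end{equation}

Let $\partial=\ii\,d/dx$, so that $\F(\partial f)(z)=z\F f(z)$. The parametric difference $\vp_1'-\vp_0'-g$ is annihilated by $\prod_{j=m+1}^n(\partial-z_j)$ for suitable $z_{m+1},\dots,z_n\in[-A,A]$, where $n=m+2J+4J'\lesssim\Om^\rho$. Set
\[
P(z)=\prod_{j=1}^n\frac{z-z_j}\Om,\qquad P_0(z)=\prod_{j=m+1}^n\frac{z-z_j}\Om,\qquad\F h(z)=\chi(z/\Om)\frac{P_0(z)}{H(z)} .
\]
The function $h$ is the image of a Schwartz function under $P_0(\partial)$, so convolution with $h$ annihilates the parametric difference. Taking Fourier transforms, we find
\begin{equation}\label{ode}
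h\star G=h\star\pi_0\star g=P(\partial)(k\star g).
\end{equation}
By \eqref{H}, Cauchy's estimates and Leibniz's rule, $|(\F h)^{(U)}|\le e^{C\Om^\rho}(3U/\Om)^U$. Hence
\[
|h(y)|\le e^{C\Om^\rho}\min\Big\{1,\Big(\frac{3U}{\Om|y|}\Big)^U\Big\}.
\]
Split $\int h(y)G(x-y)dy$ at $|y|=U$. Since $|G(y)|\lesssim1+|y|^{2J-1}$ and $\Om^\rho\le U$, we get
\begin{equation}\label{hG}
\sup_{|x|\le U}|(h\star G)(x)|\le e^{CU}\sigma,\qquad\sigma:=\sup_{|x|\le2U}|G(x)|+\Om^{-U}.
\end{equation}

\emph{Approximation by an exponential sum.} For continuous $f$ on $[-U,U]$, the equation $(\partial-z_j)w=f$ has the solution
\[
w(x)=-\ii\int_{x_0}^xe^{-\ii z_j(x-y)}f(y)dy .
\]
Take $x_0=U$ if $\operatorname{Im}z_j\ge0$ and $x_0=-U$ otherwise. Then $\sup|w|\le2U\sup|f|$. Applying this $n$ times, we obtain a solution of $P(\partial)w=h\star G$ on $[-U,U]$ with
\[
\sup|w|\le(2U\Om)^ne^{CU}\sigma\le e^{C'U}\sigma .
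\]
Here we used \eqref{hG} and $n\log(2U\Om)\lesssim\Om^\rho\log U\le U$.

By \eqref{ode}, $k\star g-w$ coincides on $[-U,U]$ with an element of $\ker P(\partial)$. This space is translation invariant and has dimension $n$. Since $\|k\star g\|_2\le\|g\|_2$, (F2) gives
\[
\sup_{|x|\le U/2}|(k\star g)(x)-w(x)|\le2(n/U)^{1/2}\big(\|g\|_2+\sqrt{2U}\,e^{C'U}\sigma\big),
\]
and the proposition follows. \qed

\subsection{Proof of Theorem \ref{oracle} and Corollary \ref{cor}}

By \eqref{W1}, the event $\{W_1(\Pi_{N,T},\Pi_\vp)\le N_T^{-1/3}\}$ fails with probability $O(N_T^{-1/3})$. The loss never exceeds $4A^2$, so we may work on this event. The penalty is bounded on $\M$. Comparing \eqref{contrast} at $\hat\vp$ and $\vp$ therefore gives
\begin{equation}\label{basic}
W_1(\Pi_{\hat\vp},\Pi_\vp)\lesssim N_T^{-1/4},\qquad\pen(\be'_{N,T})\le\de:=\pen(\be')+2N_T^{-1/12}.
\end{equation}
Take $\vp_0=\vp$, $\vp_1=\hat\vp$ and $U=\lfloor(c_0\log N_T)^{1/(2J)}\rfloor$. For small $c_0$ and large $N_T$, Proposition \ref{propG} yields $\sup_{|x|\le2U}|G(x)|\le N_T^{-1/64}$. Choose $\kappa$ so small that admissible pairs satisfy $R\Om^\rho\le U/(64C_*^2)$. For large $N_T$ such pairs also satisfy $\Om^\rho\log U\le U$, $2R\le U/2$ and $\Om\ge\max(A,e^{C_*+1})$. Proposition \ref{local} then gives
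\begin{equation}\label{box}
\|k_{\Om,U}\star g\|_{L^2(|x|\le2R)}\le\tfrac14\|g\|_2+Ce^{-U/2}
\end{equation}
for every admissible pair.

Label the functions $\be'$ and $\be'_{N,T}$ as $f_1,f_2$, so that admissible pairs $(R_i,\Om_i)$ attaining $\pen(f_i)$ satisfy $R_1\le R_2$. If $\Om_1<\Om_2$, replace the first pair by the second. In either case $\Om_1\ge\Om_2$ and
\[
\|f_i\|_{L^2(|y|>R_i)}+\|\F f_i\|_{L^2(|z|>\Om_i)}\le\de,\qquad i=1,2 .
\]
Up to sign, $g=f_1-f_2$. Write $k_i=k_{\Om_i,U}$. We bound the $L^2$ norm of $g$ on three sets.

On $\{|x|>R_2\}$ it is at most $2\de$. On $\{|x|\le2R_1\}$ we use \eqref{box} and $\|g-k_1\star g\|_2\le2\de$. On $\{2R_1<|x|\le R_2\}$ we write
\[
g=k_2\star g+f_1-(f_2-k_2\star f_2)-k_2\star f_1 .
\]
The first term is controlled by \eqref{box}, and the next two have norm at most $\de$ each. For the last term, split $f_1$ at $|y|=R_1$. By \eqref{kernel} and $R_1\Om_2\ge\tau^4$,
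\[
\|k_2\star f_1\|_{L^2(|x|>2R_1)}\le\de+A\int_{|y|>R_1}|k_2(y)|dy\le\de+Ce^{-\tau^2/2}.
\]
Altogether $\|g\|_2\le\frac12\|g\|_2+C(\de+e^{-\tau^2/2})$, which proves the theorem.

For the corollary, let $\vp\in\mathcal T_{p,L}$ and $0<h\le1$. Since $\|\be''\|_\infty\le A$, for every $R\ge2$ we have
\[
\|\be'(\cdot+h)-\be'\|_2^2\lesssim Rh^2+R^{-2p}.
\]
The choice $R=2h^{-2/(2p+1)}$ gives the bound $Ch^{4p/(2p+1)}$. By Plancherel's theorem, for $t\ge1$,
\[
\int_{|z|>t}|\F\be'(z)|^2dz\lesssim t\int_0^{1/t}\|\be'(\cdot+h)-\be'\|_2^2\,dh\lesssim t^{-4p/(2p+1)}.
\]
So we may assume $s=\bar s$, at the cost of enlarging $L$. Put $u=(\kappa(\log N_T)^{1/(2J)})^{-ps/(s+\rho p)}$. The pair $(u^{-1/p},u^{-1/s})$ is admissible for large $N_T$. Hence $\pen(\be')^2\lesssim u^2\asymp(\log N_T)^{-r(p,s)}$. \qed

\subsection{Proof of Theorem \ref{band}}

As before we may assume \eqref{basic}, now with $\be'_{N,T,\vt}$ and $\pen_\vt$. Take $\vp_0=\vp$, $\vp_1=\hat\vp$ and
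\[
\Om=\max(\vt,A,e^{C_*+1}),\qquad U=\lfloor c_0\tau^{-1}\log N_T\rfloor .
\]
Proposition \ref{propG} gives $\sup_{|x|\le1}|G(x)|\lesssim N_T^{-1/32}$. We extend this bound to $[-2U,2U]$.

The function $G$ is the sum of a polynomial, of sines with frequencies at most $A$, and of $g\star\pi_0$. The coefficients are bounded, and $g\star\pi_0$ has spectrum in $[-\vt,\vt]$ and $L^2$ norm at most $2A$. So $G$ is entire with $|G(z)|\lesssim e^{\Om|z|}$, and its $j$th Taylor coefficient is $O((e\Om/j)^j)$. Its Taylor polynomial $G_M$ of degree $M-1$ thus satisfies
\[
|G(x)-G_M(x)|\lesssim(e\Om|x|/M)^M\qquad\text{if }e\Om|x|/M\le1/2 .
\]
Let $M=C'U$ with a large integer $C'$. Use this estimate on $[-1,1]$, apply (F1) to $G_M$, and use the estimate again on $[-2U,2U]$. This gives
\[
\sup_{|x|\le2U}|G(x)|\lesssim(5U)^MN_T^{-1/32}+(5e\Om/C')^{C'U}.
\]
Choose first $C'$ large and then $c_0$ small. Both terms are then at most $e^{-(C_*+1)U}$ for large $N_T$.

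Since $k_{\Om,U}\star g=g$, Proposition \ref{local} gives $|g(x)|\lesssim U^{-1/2}\|g\|_2+e^{-U}$ for $|x|\le U/2$. For $R=\kappa\tau^{-1}\log N_T$ and small $\kappa$ we conclude that
\[
\|g\|_2\le\|g\|_{L^2(|x|\le R)}+2\de\le\tfrac12\|g\|_2+Ce^{-U/2}+2\de .
\]
This proves the first claim. The second follows from the definition of $\mathcal T_{p,L}$. \qed

\subsection{Proof of Proposition \ref{kl}}

In the i.i.d.\ model we start, as in \cite{BPP}, from the logarithmic Sobolev inequality for $\Pi_1$, which holds because $(\vp_1\star\pi_1)''\ge\la$:
\[
\KL(\Pi_0,\Pi_1)\le\frac1{2\la}\big\|b'\star\pi_0+\vp_1'\star(\pi_1-\pi_0)\big\|^2_{L^2(\Pi_0)}.
\]
We have $|\vp_1'\star(\pi_1-\pi_0)(x)|\lesssim(1+x^{2J-2})W_2(\Pi_0,\Pi_1)$. So \eqref{W2} gives $\KL(\Pi_0,\Pi_1)\lesssim\gamma^2$, as required.

For the particle system we use coupling by change of measure, a method going back to \cite{ATW}. Let $Y,Z$ be the processes in \eqref{YZ} for the potential $\vp_0$, and put $\zeta_t=-\D[b'](Y_t)$. Then $dY_t=(\D[\vp_1'](Y_t)+\zeta_t)dt+\mathsf PdB_t$. The map $\D[b']$ is $1$-Lipschitz, so \eqref{fluct} and \eqref{YZ} give
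\begin{equation}\label{zeta}
(\E|\zeta_t|^2)^{1/2}\lesssim1+\sqrt Ne^{-\la t/2}+\sqrt N\gamma .
\end{equation}
Define $\tilde Y$ on $[0,T)$ by $\tilde Y_0=Y_0$ and
\[
d\tilde Y_t=(\D[\vp_1'](\tilde Y_t)+\eta_t)dt+\mathsf PdB_t,\qquad\eta_t=\mathbf 1_{\{t\ge T-1\}}\Big(\zeta_t+\frac{Y_t-\tilde Y_t}{T-t}\Big),
\]
and let $D=Y-\tilde Y$. By \eqref{mono}, $|D_{T-1}|\le\int_0^{T-1}e^{-\la(T-1-t)/2}|\zeta_t|dt$. Since $\sqrt N\,Te^{-\la T/2}\le Te^{-\la T/4}\lesssim1$, \eqref{zeta} gives $\E|D_{T-1}|^2\lesssim1+N\gamma^2$.

On $[T-1,T)$, \eqref{mono} gives $|D_t|\le(T-t)|D_{T-1}|$. Thus $\tilde Y$ extends continuously with $\tilde Y_T=Y_T$, and $\E\int_0^T|\eta_t|^2dt\lesssim1+N\gamma^2$.

The noise is additive, so the centred system with potential $\vp_1$ at time $T$ is a measurable function of its initial value and its driving path. This function maps $(Y_0,B)$ to a vector of law $\P_{\vp_1}$. It maps $(Y_0,B+\int_0^\cdot\eta_tdt)$ to $\tilde Y_T$, which has law $\P_{\vp_0}$. Apply (F4) conditionally on $Y_0$, and then the data processing inequality. \qed

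\subsection{Proof of Proposition \ref{zeros}}

We find a frequency $\om$ at which $\F\pi_\circ$ is much smaller than on an interval $I$ slightly to its left. We then use a perturbation with spectrum in $\pm I$ to cancel the first $n$ Taylor coefficients at $\om$.

Write $\pi_\circ=e^{-P}$, where $P$ is an even polynomial of degree $2J$ with positive leading coefficient. Let $\Phi=\F\pi_\circ$ and $d=2J-1$. Let $K$ be a large perfect square, and put
\[
\ell=n^{1/(2J)},\qquad\Delta=\ell^d=n^{1/\rho},\qquad\Lambda=K\ell,\qquad\Om=\Lambda^d=K^d\Delta .
\]
Thus $\ell\Delta=\Delta^\rho=n$ and $\Lambda\Delta=Kn$. \emph{In Steps 1--4 all constants are independent of $K$ and $n$.} We fix $K$ large and then take $n\ge n_0(K)$, so fixed powers of $\Lambda$ can be absorbed in $e^{Cn}$.

Since $\operatorname{Re}P(x+\ii y)\ge cx^{2J}-C(1+y^{2J})$, a shift of the contour gives, for every polynomial $Q$ and real $y,z$,
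\begin{equation}\label{shift}
|\F(Q\pi_\circ)(z)|\lesssim e^{Cy^{2J}-yz}\int|Q(x+\ii y)|e^{-cx^{2J}}dx .
\end{equation}

\emph{Step 1: the choice of $\om$.} The equation $\pi_\circ'=-P'\pi_\circ$ becomes $P'(-\ii\,d/dz)\Phi=\ii z\Phi$, a linear equation of order $d$. Hence the vector $v=(\Lambda^{-j}\Phi^{(j)})_{0\le j<d}$ satisfies $|v'(z)|\le C_1\Lambda|v(z)|$ for complex $|z|\le3\Om$. By Gronwall's lemma,
\begin{equation}\label{gron}
|v(z)|\le e^{C_1\Lambda|z-z'|}|v(z')|,\qquad|z|,|z'|\le3\Om .
\end{equation}
As $|v(0)|\ge1$, the vector $v$ has no zero in this disc.

Taking $y$ in \eqref{shift} to be a small multiple of $\Lambda$, we get $|v(\Om)|\le e^{-3c_1\Lambda\Om}$ for some $c_1>0$. For large $K$, \eqref{gron} gives $|v(\sqrt K\Delta)|\ge e^{-c_1\Lambda\Om}$. Fewer than $K^d$ steps of length $\Delta$ lead from $\sqrt K\Delta$ to $\Om$. So there is $\om\in[\sqrt K\Delta+\Delta,\Om]$ with
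\[
\mu:=|v(\om)|\le e^{-2c_1Kn}|v(\om-\Delta)| .
\]
Let $I=[\om-\Delta,\om-\Delta+c_2\Delta]$, where $c_2=\min(1,c_1/C_1)$. By \eqref{gron},
\begin{equation}\label{drop}
0<e^{c_1Kn}\mu\le|v(z)|\le C,\qquad z\in I .
\end{equation}

For rapidly decreasing, real, even $f$ define
\[
\Gamma(f)=\big(\ell^{-j}(\F f)^{(j)}(\om)\big)_{0\le j<n}\in\R^n .
\]
We must solve $\Gamma(\pi_{\vp_\circ+\be})=0$. By \eqref{gron} and Cauchy's estimate on the disc of radius $n/\Lambda$ about $\om$, we have $|\Phi^{(j)}(\om)|\lesssim\Lambda^je^{C_1n}\mu$ for $j\le n+2J$. Therefore
\begin{equation}\label{small}
|\Gamma(x^{2j}\pi_\circ)|\le(CK)^n\mu,\qquad0\le j<J .
\end{equation}

\emph{Step 2: two lower bounds.} Let $0\le\chi\le1$ be a fixed smooth bump, rescaled so that it is supported in $I$ and equals $1$ on the middle half of $I$. Put $w=\chi\Phi^2/|v|^2$, so $0\le w\le1$. We claim that
\begin{equation}\label{w}
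w\ge c\quad\text{on a subset of $I$ of measure at least }c\Delta .
\end{equation}
For $z_0\in I$, the function $f(t)=\Phi(z_0+t/\Lambda)/|v(z_0)|$ is bounded by $e^{2C_1}$ on the disc $|t|<2$, and $\sum_{j<d}|f^{(j)}(0)|^2=1$. The holomorphic functions with these two properties form a compact family that does not contain $0$. Hence $\max_{[0,1]}|f|\ge c$. As $f'$ is uniformly bounded on $[0,1]$, $|f|\ge c/2$ on a subinterval of length bounded below. Moreover $|v(z_0+t/\Lambda)|\le e^{C_1}|v(z_0)|$ for $t\in[0,1]$. Cutting the middle half of $I$ into intervals of length $1/\Lambda$ proves \eqref{w}.

Next, for $q\in\R^n$ put
\[
Q_q(x)=\sum_{0\le j<n}q_j(\ii x/\ell)^j,\qquad F_q=\F(Q_q\pi_\circ)=\sum_{0\le j<n}q_j\ell^{-j}\Phi^{(j)} .
\]
The function $F_q$ is real on $\R$, and
\begin{equation}\label{dual}
\langle\Gamma(f),q\rangle=\int Q_q(x)e^{\ii\om x}f(x)dx,\qquad|Q_q(x)|\le\sqrt n\,|q|e^{\Delta|x|}\quad(x\in\CC).
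\end{equation}
From \eqref{laplace}, and from \eqref{shift} with $y=\pm\ell$, we get
\begin{equation}\label{Fq}
|F_q(z)|\le|q|e^{Cn+C|z|^\rho}\quad(z\in\CC),\qquad|F_q(z)|\le|q|e^{Cn-\ell|z|}\quad(z\in\R).
\end{equation}
By (F1) and Parseval's identity on the unit circle, $\max_{[-\ell,\ell]}|Q_q|\ge3^{-n}|q|$. Also $\pi_\circ\ge e^{-Cn}$ on $[-\ell,\ell]$. Fourier inversion therefore gives $\int_\R|F_q|\ge e^{-Cn}|q|$. By the second bound in \eqref{Fq}, there is a real $z_q$ with $|z_q|\le C\Delta$ and $|F_q(z_q)|\ge e^{-Cn}|q|$.

Apply (F3) in a disc about $z_q$ of radius $O(\Delta)$ that contains $[0,\Delta]$, using the first bound in \eqref{Fq}. For each fixed $\eta>0$ we obtain $|F_q|\ge e^{-C_\eta n}|q|$ on $[0,\Delta]$, outside a set of measure $\eta\Delta$. Since $\om-I\subset[0,\Delta]$, a small $\eta$ and \eqref{w} give
\begin{equation}\label{gram}
\int_Iw(z)F_q(\om-z)^2dz\ge e^{-Cn}|q|^2 .
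\end{equation}

\emph{Step 3: the perturbations.} Define real even functions, linear in $q$, by
\begin{align*}
\be_q(x)&=2\int_I\frac{\chi(z)\Phi(z)}{|v(z)|^2}F_q(\om-z)\cos(zx)dz,\\
u_q(x)&=(\be_q\star\pi_\circ)(x)=2\int_Iw(z)F_q(\om-z)\cos(zx)dz .
\end{align*}
By \eqref{gron} and Cauchy's estimate, $|v^{(j)}|\lesssim\Lambda^j|v|$ on $I$ for $j\le k$. So the $j$th derivative of $\Phi/|v|^2$ on $I$ is $O(\Lambda^j/|v|)$. Integrating by parts up to $k$ times and using \eqref{drop} and \eqref{Fq}, we obtain
\begin{equation}\label{size}
\|\be_q\|_{(k)}\le e^{Cn-c_1Kn}|q|/\mu,\qquad\|u_q\|_\infty+\|u_q'\|_\infty\le e^{Cn}|q| .
\end{equation}
By \eqref{dual},
\[
\langle\Gamma(u_q\pi_\circ),q\rangle=\int_Iw(z)F_q(\om-z)\big(F_q(\om-z)+F_q(\om+z)\big)dz .
\]
Since $\ell\om\ge\sqrt Kn$, the term containing $F_q(\om+z)$ contributes at most $e^{Cn-\sqrt Kn}|q|^2$ in absolute value, by \eqref{Fq}. For large $K$, \eqref{gram} therefore gives
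\begin{equation}\label{coer}
\langle\Gamma(u_q\pi_\circ),q\rangle\ge e^{-C_2n}|q|^2 .
\end{equation}

\emph{Step 4: the nonlinear equation.} Put $\ep=e^{-c_1Kn/2}$ and $r=\mu/\ep$. By \eqref{drop}, $r\lesssim\ep$. Let $|q|\le r$. Then $\|\be_q\|_{(k)}\le e^{Cn}\ep\le e^{-n}$ by \eqref{size}, so $\vp_\circ+\be_q\in\M$. Denote its invariant density by $\pi_q$. From \eqref{W2} and \eqref{size},
\[
W_2(\Pi_q,\Pi_\circ)\le\la^{-1}\|u_q'\|_\infty\le e^{Cn}r .
\]
Equation \eqref{pi} gives
\[
h:=\log(\pi_q/\pi_\circ)=S_q-u_q-\be_q\star(\pi_q-\pi_\circ),
\]
where $S_q=\mathrm{const}-\vp_\circ\star(\pi_q-\pi_\circ)$ is an even polynomial of degree at most $2J-2$. The last term is bounded by $\|\be_q'\|_\infty W_1(\Pi_q,\Pi_\circ)\le e^{Cn}\ep r$.

The nonconstant coefficients of $S_q$ are linear combinations of differences of moments, so they are at most $CW_2(\Pi_q,\Pi_\circ)\le e^{Cn}r$ in absolute value. This quantity is small for large $K$. The identity $\int e^h\pi_\circ=1$ then gives a bound of the same form for the constant coefficient. Thus $|h(x)|\le e^{Cn}r(1+x^{2J-2})$. Using $|e^h-1-h|\le h^2e^{|h|}$ and $r\lesssim\ep$, we find
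\[
|\pi_q-(1+S_q-u_q)\pi_\circ|(x)\le e^{Cn}\ep r\,e^{-cx^{2J}} .
\]
Combine this with \eqref{dual}, \eqref{laplace}, \eqref{small} and $\mu=\ep r$. For large $K$ we obtain
\[
|\Gamma(\pi_q)+\Gamma(u_q\pi_\circ)|\le\big(CKe^{-c_1K/2}\big)^nr<e^{-C_2n}r .
\]
By \eqref{coer}, $\langle\Gamma(\pi_q),q\rangle<0$ on the sphere $|q|=r$. The map $q\mapsto\Gamma(\pi_q)$ is continuous, by \eqref{W2} and the uniform tail bound of Lemma \ref{dens}. By Brouwer's theorem it vanishes somewhere in the ball $|q|\le r$. For this $q$, the even function $\F\pi_q$ vanishes to order $n$ at $\pm\om$. Since $K$ is fixed, $\om\asymp n^{1/\rho}$. \qed

\subsection{Proof of Theorem \ref{lower}}

If two laws have divergence at most $\alpha$, every test between them errs with probability at least $e^{-\alpha}/4$ under one of them \cite[Theorem 2.2(iii)]{Tsy}. By Proposition \ref{kl}, it thus suffices to find $\vp_0$ and $\vp_1=\vp_0+b$ in $\mathcal C\cap\mathcal V$ with $\|b\|_{C^2}\le 1$ and
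\begin{equation}\label{goal}
\|b'\|_2^2\gtrsim\psi_N,\qquad\gamma^2=\|b'\star\pi_0\|^2_{L^2(\Pi_0)}\lesssim N^{-1}.
\end{equation}
Fix an integer $k>\max(p,s)+2$. Let $\ep>0$ be a small constant, and let $\xi$ be the difference of two independent variables of law $\Pi_0$.

\medskip\noindent
\textbf{The class $\mathcal S_{p,s,L}$.} Since $\mathcal S_{p,\bar s,L}\subset\mathcal S_{p,s,L}$, we may assume $s=\bar s$. With a large constant $C_0$ put
\[
U=(C_0\log N)^{1/(2J)},\qquad\de=U^{-ps/(s+\rho p)},
\]
so that $\de^2\asymp\psi_N$. Let $m$ be an odd integer nearest to $\de^{-\rho/s}$, and set $n=km$ and $R=U/m$. Let $\vp_0=\vp_\circ+\be_0$ and $\om$ be given by Proposition \ref{zeros}. Then
\[
R\asymp\de^{-1/p},\qquad\om\asymp\de^{-1/s},
\]
and $n\le U$ for large $N$.

The function $S(y)=\sin(m\arcsin y)/(my)$ is an even polynomial of degree $m-1$, with $S(0)=1$ and $|S|\le1$ on $[-1,1]$. For complex $y$ within distance $1/m$ of $[-\frac12,\frac12]$ we have $|\operatorname{Im}\arcsin y|\lesssim1/m$, and hence $|S(y)|\lesssim(1+m|y|)^{-1}$. Let $\psi$ be a fixed smooth even function, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Define
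\[
\tilde b(x)=\frac{\ep\de}{\om\sqrt R}\,S\Big(\frac x{4U}\Big)^k\cos(\om x),\qquad b(x)=\tilde b(x)\psi(x/U).
\]
Cauchy's estimates give
\[
|b^{(j)}(x)|\lesssim\ep\de\,\om^{j-1}R^{-1/2}(1+|x|/R)^{-k},\qquad0\le j\le k+1 .
\]
Consequently $\|b\|_{C^2}\lesssim\ep\de^{1-1/s+1/(2p)}\le\ep$, because $s\ge2p/(2p+1)$. Moreover, for $t\ge1$,
\begin{align*}
\int_{|x|>t}|b'|^2&\lesssim\ep^2\de^2(1+t/R)^{1-2k}\lesssim\ep^2t^{-2p},\\
\int_{|z|>t}|\F b'|^2&\lesssim\ep^2\de^2\min\{1,(\om/t)^{2k}\}\lesssim\ep^2t^{-2s}.
\end{align*}
As $\|\be_0\|_{(k)}\le e^{-n}$, both $\vp_0$ and $\vp_0+b$ lie in $\mathcal S_{p,s,L}\cap\mathcal V$ for small $\ep$ and large $N$.

On an interval $|x|\le cR$, the factor $S(x/(4U))^k$ is at least $1/2$ and has derivative $O(1/R)$. Since $\om R\to\infty$, this gives $\|b'\|_2\gtrsim\ep\de$.

The polynomial factor of $\tilde b$ has degree less than $n$, and $\F\pi_0$ vanishes to order $n$ at $\pm\om$. Hence $\tilde b'\star\pi_0=0$. By (F1) and $n\le U$, this factor is bounded by $e^{|x|/2}$ on $\CC$. So $|b'(x)-\tilde b'(x)|\lesssim e^{|x|/2}\mathbf 1_{\{|x|>U\}}$. Jensen's inequality and Lemma \ref{dens} give
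\[
\gamma^2\le\E|(b'-\tilde b')(\xi)|^2\lesssim\E\big[e^{|\xi|}\mathbf 1_{\{|\xi|>U\}}\big]\lesssim e^{-cU^{2J}},
\]
where $c$ depends only on $\M$. Taking $C_0\ge1/c$ proves \eqref{goal}.

\medskip\noindent
\textbf{The class $\mathcal E_{p,\vt,L}$.} Take $\vp_0=\vp_\circ$, $n=\lceil\log N/\log\log N\rceil$ and $R=4(2n+k)/\vt\asymp n$. Define
\[
E(x)=\sin^{2n}(x/R)\Big(\frac{\sin(x/R)}{x/R}\Big)^k,\qquad b(x)=\ep R^{-p}n^{-1/4}E(x)\cos(\vt x/2).
\]
The spectrum of $E$ lies in $[-\vt/4,\vt/4]$, so that of $b$ lies in $\{\vt/4\le|z|\le3\vt/4\}$. For large $N$ we have $\|b\|_\infty\le\ep$, and Bernstein's inequality gives $\|b^{(j)}\|_\infty\le\ep\vt^j$ for all $j$. Furthermore,
\[
|b'(x)|\lesssim\ep R^{-p}n^{-1/4}|\sin(x/R)|^{2n-1}(1+|x|/R)^{-k}.
\]
The integral of $\sin^{4n-2}(x/R)$ over a period is of order $R/\sqrt n\asymp\sqrt n$. Summing over periods,
\[
\int_{|x|>t}|b'|^2\lesssim\ep^2R^{-2p}(1+t/R)^{1-2k}\lesssim\ep^2t^{-2p}.
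\]
Thus $\vp_0+b\in\mathcal E_{p,\vt,L}\cap\mathcal V$ for small $\ep$.

We have $E\gtrsim1$ within distance $R/\sqrt n$ of the first positive maximum point of $\sin(x/R)$, so $\|E\|_2^2\gtrsim\sqrt n$. The location of the spectra now gives
\[
\|b'\|_2^2\ge\frac{\vt^2}{16}\|b\|_2^2=\frac{\vt^2}{32}\ep^2R^{-2p}n^{-1/2}\|E\|_2^2\gtrsim\ep^2\psi_N .
\]
Finally, $b$ vanishes to order $2n$ at the origin, so $|b'(x)|\le\vt^{2n}|x|^{2n-1}/(2n-1)!$. Since $\xi$ is sub-Gaussian,
\[
\gamma\le\big(\E|b'(\xi)|^2\big)^{1/2}\le\frac{C^nn^n}{(2n-1)!}\le(C'/n)^n\le N^{-1/2}
\]
for large $N$. This proves \eqref{goal} and completes the proof. \qed

\end{document}
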